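\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tE}{\tilde E}

\begin{document}

\title[Quantum corrections under ordinary flops]
{Quantum corrections and reduction to local models for ordinary flops: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lin and Wang computed how an ordinary flop over a smooth base changes the cup product, proved that the curves in the flopping ray compensate for the change, and reduced the comparison of the remaining Gromov--Witten invariants to projective local models. We give short proofs of these theorems, for arbitrary bundles and, in the reduction, for all genera.

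The defect is a divided difference. The extremal three-point functions are obtained in closed form from one linear equation. The reduction follows from the degeneration formula and the inverse function theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth complex projective variety and $\psi:X\to\bar X$ a flopping contraction onto a projective variety. Suppose that the exceptional locus and its normal bundle are
\[
\bar\psi: Z=P(F)\to S\subset\bar X,\qquad N=F'\otimes\OO_Z(-1),
\]
where $F,F'$ are bundles of rank $r+1\ge2$ on a smooth connected $S$. The blow-up $\phi:Y\to X$ of $Z$ has exceptional divisor $j:E=P(F)\times_SP(F')\hookrightarrow Y$, with normal bundle $\OO(-1,-1)$. Contracting $E$ onto $Z'=P(F')$ gives $\phi':Y\to X'$, and $f:X\dashrightarrow X'$ is an \emph{ordinary $P^r$ flop}. Cohomology is compared by
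\[
\T=\phi'_*\phi^*:H(X)\to H(X').
\]
This map respects the Poincar\'e pairing but not the cup product. It sends the class $\ell$ of a line in a fibre of $\bar\psi$ to $-\ell'$, so quantum products can agree only after analytic continuation in $q=q^\ell$.

For threefolds such an agreement goes back to \cite{AM,Wi,LR}. For $S$ a point it was proved in \cite{LLW0}. Over a general base, Lee, Lin and Wang \cite{LLW1} proved the three theorems below, on which the invariance of the big quantum ring \cite{LLW2,LLQW} rests. Related later work includes the extremal quantum rings of standard flips \cite{SS}, quantum $D$-modules under simple GIT wall-crossings \cite{GYY}, and the equivariant local model over a point \cite{DS}.

\subsection{Outline of the results}

We reprove the three theorems without using any result of \cite{LLW0,LLW1} or any mirror theorem. From Gromov--Witten theory we need the standard genus zero formalism and torus localization \cite{CK}, the degeneration formula \eqref{e:deg}, and one relative invariant \eqref{e:P1} of $P^1$.

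\begin{conventions}
Cohomology has complex coefficients, and degree means half the real degree. Odd classes are allowed, with Koszul signs suppressed. Curve classes are integral homology classes modulo torsion. $P(F)$ is the bundle of lines, $h=c_1(\OO_Z(1))$ and $s(F)=1/c(F)$, so that $\bar\psi_*h^{r+k}=s_k(F)$. Pull-backs along bundle projections are omitted, and primes refer to $X'$. We put
\[
\sigma=(-1)^{r+1},\qquad \f=\frac{q}{1-\sigma q},\qquad \delta=q\frac{d}{dq}.
\]
\end{conventions}

\subsubsection{The cup product}
Let $\{\bar T_i\}$ and $\{\check T_i\}$ be dual bases of $H(S)$, and let $H_k=h^k+c_1(F)h^{k-1}+\dots+c_k(F)$.

\begin{theorem}[Topological defect]\label{t:A}
For $a_1,a_2,a_3\in H(X)$,
\begin{multline*}
(\T a_1.\T a_2.\T a_3)^{X'}-(a_1.a_2.a_3)^X\\
=(-1)^r\sum_{i_*,\,j_*}\ \prod_{k=1}^3(a_k|_Z.\check T_{i_k}H_{r-j_k})^Z\,
\big(s_{j_1+j_2+j_3-2r-1}(F+F'^*)\,\bar T_{i_1}\bar T_{i_2}\bar T_{i_3}\big)^S,
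\end{multline*}
where $0\le j_k\le r$.
\end{theorem}

In \cite{LLW1} a formula for $\phi'^*\T a-\phi^*a$ is deduced from an isomorphism of motives and an excess intersection computation, and the triple product is then expanded. We check that formula directly and apply the Leibniz rule for divided differences.

\subsubsection{The extremal ray}
For $d\ge1$ a stable map of class $d\ell$ lies in a fibre of $\bar\psi$, which gives $\Psi:\Mbar_{0,n}(X,d\ell)\to S$. For $1\le j_i\le r$ and $\nu=j_1+j_2+j_3-2r-1$, set
\[
W_\nu=\sum_{d\ge1}q^d\,\Psi_*\big(e_1^*h^{j_1}\,e_2^*h^{j_2}\,e_3^*h^{j_3}\cap[\Mbar_{0,3}(X,d\ell)]^{vir}\big).
\]
Define $W'_\nu$ on $X'$ in the same way, with $q^{-1}$ in place of $q$.

\begin{theorem}[Quantum corrections]\label{t:B}
$W_\nu$ is the degree $\nu$ part of
\begin{equation}\label{e:W}
\frac{q\,s(F)}{c(F)-\sigma q\,c(F'^*)}=s(F+F'^*)\,c(F'^*-F)^{\delta}\,\f .
\end{equation}
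Thus it depends only on $\nu$, and it is obtained from $\f$ by a universal polynomial of degree $\nu$ in $\delta$ with Chern class coefficients. We have
\begin{equation}\label{e:FE}
W_\nu-(-1)^{\nu+1}W'_\nu=(-1)^rs_\nu(F+F'^*).
\end{equation}
For all $n\ge3$ and $a_i\in H(X)$, the two series
\[
\sum_{d\ge0}\langle a_1,\dots,a_n\rangle^X_{0,d\ell}\,q^d,\qquad
\sum_{d\ge0}\langle\T a_1,\dots,\T a_n\rangle^{X'}_{0,d\ell'}\,q^{-d}
\]
are expansions of the same rational function.
\end{theorem}

The proof in \cite{LLW1} imports the two-point invariants from \cite{LLW0}, derives a recursion for $W_\nu$ from the divisor relations of \cite{LP}, and proves \eqref{e:FE} by induction. Here we use that quantum multiplication by $h$ differs from cup product with $h$ by an operator of rank one over $H(S)$. This gives \eqref{e:W}, which solves their recursion, and \eqref{e:FE} becomes the addition of two fractions. Formulas of the shape \eqref{e:W} are familiar from the linear sigma model \cite{MoP}.

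\subsubsection{Degeneration}
For a list $A$ of insertions $\tau_ka$, we record both theories in one pair
\[
[A]_{g,\beta}=\Big(\sum_{d\in\Z}\langle A\rangle^X_{g,\beta+d\ell}\,q^d,\
\sum_{d\in\Z}\langle\T A\rangle^{X'}_{g,\T\beta-d\ell'}\,q^d\Big)
\in K:=\C((q))\times\C((q^{-1})).
\]
Let $R\subset K$ consist of the pairs of convergent series which are meromorphic continuations of each other along a fixed path. We call $[A]_{g,\beta}$ \emph{invariant} if it lies in $R$. Invariance for all $\beta$ is written $\T\langle A\rangle_g\cong\langle\T A\rangle_g$ in \cite{LLW1}. We use only that $R$ is a $\delta$-stable field containing $\C(q)$, so one may equally take $R=\C(q)$. For the next theorem any $\C[q^{\pm1}]$-subalgebra of $K$ will do.

The \emph{local model} is the flop of $\tE=P_Z(N\oplus\OO)$. Let $\iota:E\hookrightarrow\tE$ be the divisor at infinity and $\xi$ its class. Modulo $\Z\ell$, a curve class $\beta$ on $\tE$ is determined by its image $\beta_S$ in $S$ and by $d_2=(\xi.\beta)$. Classes in $\Z\ell$ are called \emph{extremal}.

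\begin{theorem}[Degeneration reduction]\label{t:C}
Suppose that on the local model the series
\[
[A,\tau_{k_1}\iota_*\varepsilon_1,\dots,\tau_{k_\rho}\iota_*\varepsilon_\rho]_{g,\beta},
\qquad A\in H(\tE)^{\oplus n},\quad \varepsilon_i\in H(E),\quad k_i\ge0,
\]
are invariant whenever $g\le g_0$ and $d_2\ge0$. Then on $X$ the series $[\alpha]_{g,\beta}$ are invariant for all $\alpha\in H(X)^{\oplus n}$, all $g\le g_0$ and all $\beta$.

More precisely, the non-extremal series of $X$ need the hypothesis only for non-extremal classes. An extremal series of $X$ needs it only for the extremal local series with the same $g$ and $n$.
\end{theorem}

The refinement matters because unstable extremal series, such as the genus zero two-point function, need not be invariant.

As in \cite{LLW1}, we degenerate both $X$ and $\tE$, and we use the idea of Maulik and Pandharipande \cite{MP} that descendents along a divisor detect relative conditions. In \cite{LLW1} this requires an induction on five parameters and a dimension analysis of all weighted partitions. We regard the passage from relative conditions to descendents as a change of variables. Only its Jacobian has to be examined, and that involves one marked point and one contact point.

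\subsubsection{Further reductions}
Section \ref{s:4} is a supplement, not needed for the three theorems. It recovers the genus zero reductions on the local model from \cite[\S4]{LLW1}.

\section{The defect of the cup product}

\subsection{The correspondence}
For $a\in H(X)$, let $P_a\in H(S)[x]$ be the unique polynomial of degree at most $r$ in $x$ with $a|_Z=P_a(h)$. For any $P\in H(S)[x]$, let $\partial P\in H(E)$ be the value of the polynomial $(P(x)-P(y))/(x-y)$ at $x=h$, $y=-h'$. Then
\begin{equation}\label{e:leib}
(h+h')\,\partial P=P(h)-P(-h'),\qquad
\partial(PQ)=\partial P\cdot Q(-h')+P(h)\cdot\partial Q.
\end{equation}

\begin{lemma}\label{l:corr}
We have $\phi'^*\T a=\phi^*a+j_*\partial P_a$ and $(\T a)|_{Z'}=P_a(-h')$.
\end{lemma}

\begin{proof}
Put $b=\phi^*a+j_*\partial P_a$. Since $j^*j_*$ is multiplication by $-(h+h')$, we get $b|_E=P_a(-h')$, which comes from $Z'$. The exact sequence of the blow-up
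\[
H(X')\to H(Y)\oplus H(Z')\to H(E)
\]
gives a class $a'$ with $\phi'^*a'=b$ and $a'|_{Z'}=P_a(-h')$. As $\partial P_a$ has degree less than $r$ in $h$, it pushes forward to zero on $Z'$. Hence $a'=\phi'_*b=\T a$.
\end{proof}

\subsection{Products}

\begin{proposition}\label{p:defect}
Let $a_1,\dots,a_n\in H(X)$ and write $P=\prod_iP_{a_i}=\sum_m\bar t_mx^m$. Then
\[
\int_{X'}\prod_i\T a_i-\int_X\prod_ia_i=(-1)^r\sum_{\nu\ge0}\int_S\bar t_{2r+1+\nu}\,s_\nu(F+F'^*).
\]
\end{proposition}

\begin{proof}
Lemma \ref{l:corr}, the projection formula and \eqref{e:leib} give, one factor at a time,
\[
\prod_i\phi'^*\T a_i=\prod_i\phi^*a_i+j_*\partial P.
\]
So the left side is $\int_E\partial P$. The class $\partial(x^m)=\sum_{k+l=m-1}h^k(-h')^l$ pushes forward on $S$ to
\[
\sum_{k+l=m-1}(-1)^ls_{k-r}(F)\,s_{l-r}(F')=(-1)^rs_{m-2r-1}(F+F'^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
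For $0\le j,k\le r$, the class $\bar\psi_*(h^kH_{r-j})$ is $1$ if $k=j$ and $0$ otherwise. This is clear for $k\le j$. For $k>j$, the relation $H_{r+1}=0$ rewrites $h^kH_{r-j}$ as a polynomial of degree less than $k$ in $h$. Therefore
\[
P_a=\sum_{i,j}(a|_Z.\check T_iH_{r-j})^Z\,\bar T_i\,x^j .
\]
Substitute this in Proposition \ref{p:defect} with $n=3$.
\end{proof}

\begin{corollary}\label{c:iso}
The map $\T$ preserves the Poincar\'e pairing, has inverse $\phi_*\phi'^*$, and sends $\ell$ to $-\ell'$. If $P_aP_b$ has degree at most $r$ in $x$, for instance if $a|_Z=0$, then $\T(ab)=\T a\,\T b$.
\end{corollary}

\begin{proof}
There is no defect when $P$ has degree at most $2r$. The case $n=2$ shows that the adjoint $\phi_*\phi'^*$ is a left inverse of $\T$, and by symmetry it is a right inverse. The case $n=3$ then gives the last assertion. For $a\in H^2(X)$, Lemma \ref{l:corr} gives $(\T a.\ell')=-(a.\ell)$, whence $\T\ell=-\ell'$.
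\end{proof}

\subsection{The local model}\label{s:local}
Let $p:\tE\to Z$ and $\bar p:\tE\to S$ be the projections. The inclusion $N\subset F\otimes F'$ defines a map $\tE\to P_S((F\otimes F')\oplus\OO)$, which contracts the zero section $Z$ to $S$ and embeds its complement. This is the flopping contraction of $\tE$. For a sufficiently ample divisor $D$ on $S$, the class $\xi+D$ is the pull-back of an ample class under it.

The blow-up of $\tE$ along $Z$ is the $P^1$ bundle $\pi:P_E(\OO(-1,-1)\oplus\OO)\to E$, and the flop is $\tE'=P_{Z'}(N'\oplus\OO)$. The exceptional section $E_0$ and the section at infinity $E_\infty$ satisfy
\begin{equation}\label{e:sections}
[E_\infty]=[E_0]+h+h'.
\end{equation}
Hence $\T h=\xi'-h'$. Clearly $\T$ fixes $H(S)$, and $\T\iota_*=\iota'_*$. For $a\in H(X)$ put $\tilde a=P_a(h)\in H(\tE)$. Corollary \ref{c:iso} gives
\begin{equation}\label{e:Floc}
\T\tilde a=P_a(\xi'-h').
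\end{equation}

\section{Quantum corrections from the extremal ray}

For $d\ge1$ the space $\Mbar_{0,n}(X,d\ell)$ is a bundle over $S$ with fibre $\Mbar_{0,n}(P^r,d)$. Its virtual class is the Euler class of the bundle with fibre $H^1(C,\varphi^*N)$ at $\varphi:C\to Z$. So these invariants depend only on $(S,F,F')$ and on the restrictions of the insertions to $Z$. We regard the evaluations $e_i$ as maps to $Z$.

\subsection{Two-point invariants}
The following number was found in \cite{LLW0}. We compute it with the linearization of Faber and Pandharipande \cite{FP}, which has been used on $P^r$ in \cite{Hu,DS}.

\begin{lemma}\label{l:two}
The class $e_{2*}(e_1^*h^k\cap[\Mbar_{0,2}(X,d\ell)]^{vir})$ is zero for $k<r$, and equals $(\sigma^{d-1}/d)[Z]$ for $k=r$.
\end{lemma}

\begin{proof}
The virtual dimension is $\dim Z+r$. So the class vanishes for $k<r$, and for $k=r$ it is a multiple of $[Z]$. The multiple is the invariant of a fibre $P^r=P(V)$ with two point insertions.

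Let a torus act on $V$ with weights $\lambda_0,\dots,\lambda_r$. Lift the insertions to the classes of the fixed points $p_0,p_1$, and linearize $N$ as $V^*\otimes\OO(-1)$. Then $N$ has a zero weight at every fixed point. If a fixed map has two non-contracted components, some node $y$ separates $C$ into two curves of positive degree. On these $\varphi^*N$ has no sections, so $N_{\varphi(y)}$ injects into $H^1(C,\varphi^*N)$. The Euler class therefore vanishes on that fixed locus.

The two marked points have different images, so by stability only one fixed map remains. It is the $d$-fold cover of the line $p_0p_1$, marked at $0$ and $\infty$, and it has $d$ automorphisms. Put $\alpha_m=((d-m)\lambda_0+m\lambda_1)/d$. By the Euler sequence, the tangent weights of the moduli space there are
\[
\lambda_i-\alpha_m,\qquad 0\le i\le r,\quad 0\le m\le d,\quad (i,m)\ne(0,0),(1,d).
\]
Those with $m=0$ or $m=d$ cancel the two insertions. The obstruction weights are $\alpha_m-\lambda_i$ with $0<m<d$, the negatives of the remaining ones. The invariant is thus $(-1)^{(r+1)(d-1)}/d$.
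\end{proof}

\subsection{Three-point functions}
We may compute $W_\nu$ on $\tE$. Let $*$ be the small quantum product of $\tE$ in which only the classes $d\ell$ are kept. It is $H(S)$-bilinear, and it is associative because $\ell$ spans an extremal ray. Lemma \ref{l:two} and the divisor axiom give
\begin{equation}\label{e:rankone}
h*a=ha+\f\,\bar\psi_*(a|_Z)\,[Z].
\end{equation}
In particular $h^{*k}=h^k$ for $k\le r$.

\begin{proof}[Proof of Theorem \ref{t:B} for three points]
The map $\bar p_*$ kills all classes pulled back from $Z$, and $\bar p_*(a*b)=\bar p_*(ab)$ by the fundamental class axiom. Hence
\[
W_\nu=\bar p_*\big((h^{j_1}*h^{j_2})\,h^{j_3}\big)=\bar p_*\,h^{*(2r+1+\nu)}.
\]
This is the degree $\nu$ part of $W:=\bar p_*G$, where $G=\sum_{m\ge0}h^{*m}$ is a finite sum. Put $w=\bar\psi_*(G|_Z)$. By \eqref{e:rankone}, the identity $G=1+h*G$ reads
\begin{equation}\label{e:G}
G=\frac{1+\f\,w\,[Z]}{1-h}.
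\end{equation}
Write $u=c(F)$ and $v=c(F'^*)$. We have $\bar\psi_*(h^k/(1-h))=1/u$ for $0\le k\le r$. Also, using $H_{r+1}=0$,
\[
[Z]|_Z=c_{r+1}(N)=\sigma\sum_{k=1}^{r+1}\big(c_k(F'^*)-c_k(F)\big)h^{r+1-k}.
\]
Pushing \eqref{e:G} to $S$, from $Z$ and from $\tE$, therefore gives
\[
uw=1+\sigma\f\,(v-u)\,w,\qquad W=\f\,w/u .
\]
We solve for $w$ and obtain
\[
W=\frac{q}{u(u-\sigma qv)}=\frac1{uv}\sum_{d\ge1}\Big(\frac vu\Big)^d\sigma^{d-1}q^d .
\]
This is \eqref{e:W}, where $(v/u)^\delta$ means $\exp(\delta\log(v/u))$.

Exchanging $F$ with $F'$, and then multiplying the degree $\nu$ part by $(-1)^\nu$, exchanges $u$ with $v$. So the left side of \eqref{e:FE} is the degree $\nu$ part of
\[
\frac{q}{u(u-\sigma qv)}+\frac{q^{-1}}{v(v-\sigma q^{-1}u)}=\frac{-\sigma}{uv}=(-1)^rs(F+F'^*).
\]

Finally let $a_1,a_2,a_3\in H(X)$ and $\prod_iP_{a_i}=\sum_m\bar t_mx^m$. By Lemma \ref{l:corr}, the terms with $d\ge1$ on $X$ and on $X'$ add up to
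\[
\sum_\nu\int_S\bar t_{2r+1+\nu}W_\nu\qquad\text{and}\qquad
\sum_\nu(-1)^{\nu+1}\int_S\bar t_{2r+1+\nu}W'_\nu .
\]
By \eqref{e:FE} and Proposition \ref{p:defect}, the first minus the second is $(\T a_1.\T a_2.\T a_3)-(a_1.a_2.a_3)$. Hence the full series agree.
\end{proof}

The proof of \eqref{e:W} and \eqref{e:FE} works unchanged in rational Chow groups.

\subsection{More marked points}
In genus zero we drop $g$ from the notation. Since $\T$ takes dual bases $\{T_\kappa\},\{T^\kappa\}$ to dual bases, the pairs $[\,\cdot\,]_\beta$ satisfy the WDVV equations. In particular, on $\tE$,
\begin{equation}\label{e:wdvv}
\sum[a,h,C_1,T_\kappa]_{\beta_1}[T^\kappa,b,c,C_2]_{\beta_2}
=\sum[a,c,C_1,T_\kappa]_{\beta_1}[T^\kappa,b,h,C_2]_{\beta_2}.
\end{equation}
The sums run over $\kappa$, over the splittings $C_1\sqcup C_2$ of a given list $C$, and over $\beta_1+\beta_2=\beta$ with $\beta_1$ taken modulo $\Z\ell$. We now argue as in the reconstruction theorem of Kontsevich and Manin \cite{KM}.

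\begin{proof}[Proof of Theorem \ref{t:B} for $n\ge4$]
There is no degree zero term, so by Lemma \ref{l:corr} we may replace $X$ by $\tE$ and $a_i$ by $\tilde a_i$. Extend $[\,\cdot\,]_0$ multilinearly over $\C(q)$. We show by induction on $n$ that its values lie in $\C(q)\subset K$.

Take $\beta=0$ and $|C|=n-3$ in \eqref{e:wdvv}. Factors with fewer than $n$ points lie in $\C(q)$. By the divisor axiom, so do the $n$-point factors with $h$ as an insertion. What remains is
\[
[h*a,b,c,C]_0\equiv[a,h*b,c,C]_0\pmod{\C(q)}.
\]
For $\bar t\in H(S)$ and $k\le r$ it follows that
\[
[\bar th^k,b,c,C]_0\equiv[\bar t,h^k*b,c,C]_0=[1,\bar t\,(h^k*b),c,C]_0=0 .
\]
Since $\tilde a_1$ is a sum of such classes $\bar th^k$, we are done.
\end{proof}

\section{Degeneration to the local model}

Let $\omega$ be the pull-back of an ample divisor on $\bar X$. Then $\T\omega$ is its pull-back to $X'$. So a nonzero series has either $(\omega.\beta)>0$ or $\beta$ extremal.

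\subsection{The degeneration formula for both sides}
The blow-up $\mathscr X$ of $X\times\mathbb A^1$ along $Z\times0$ has special fibre $Y\cup_E\tE$. Given insertions $A$, choose classes on $\mathscr X$ which restrict to theirs on a general fibre. The degeneration formula \cite{LR,Li} states that
\begin{equation}\label{e:deg}
\langle A\rangle^X_{g,\beta}=\sum_\Gamma\frac{\prod_em_e}{|\mathrm{Aut}\,\Gamma|}
\prod_u\langle A_u\mid\mu_u\rangle^{(Y,E)}_{g_u,\beta_u}
\prod_v\langle A_v\mid\mu_v\rangle^{(\tE,E)}_{g_v,\beta_v}.
\end{equation}
Here $\Gamma$ runs over connected bipartite graphs, with vertices $u$ on $Y$ and $v$ on $\tE$, decorated as follows.
\begin{itemize}
\item The legs carry the restrictions of the chosen classes, with their descendents.
\item Each edge $e$ carries a contact order $m_e\ge1$ and the K\"unneth decomposition of the diagonal of $E$. This gives each vertex a list $\mu$ of relative conditions $(\varepsilon,m)$ with $\varepsilon\in H(E)$.
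\item Each vertex carries a genus and a curve class, whose intersection number with $E$ is the sum of the adjacent $m_e$.
\item The genera and $b_1(\Gamma)$ add up to $g$, and the total class $\beta_\Gamma=\sum_u\phi_*\beta_u+\sum_vp_*\beta_v$ is $\beta$.
\end{itemize}
Define pairs $[A\mid\mu]_{g,\beta}\in K$ from the relative invariants of $(\tE,E)$ and $(\tE',E)$ as in the absolute case, with the same $\mu$ on both sides.

\begin{proposition}\label{p:deg}
We have
\begin{equation}\label{e:pairdeg}
[A]_{g,\beta}=\sum_\Gamma\frac{\prod_em_e}{|\mathrm{Aut}\,\Gamma|}\,q^{d_\Gamma}
\prod_u\langle\phi^*A_u\mid\mu_u\rangle^{(Y,E)}_{g_u,\beta_u}
\prod_v[\tilde A_v\mid\mu_v]_{g_v,\beta_v},
\end{equation}
where the $\beta_v$ run over representatives modulo $\Z\ell$ and $\beta_\Gamma=\beta+d_\Gamma\ell$. The sum is finite. If $\beta$ is extremal, $\Gamma$ is a single vertex. Otherwise no $\beta_v$ is extremal.
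\end{proposition}

\begin{proof}
Extend $a$ to $\mathscr X$ by pull-back. Its restrictions to the two components are $(\phi^*a,\tilde a)$. Extend $\T a$ to $\mathscr X'$ by its pull-back minus the push-forward from $\tE'$ of the polynomial expression
\[
\Lambda=\big(P_a(\xi'-h')-P_a(-h')\big)/\xi' .
\]
We have $\Lambda|_E=\partial P_a$, and $\tE'$ has normal bundle $\OO(-E)$. By Lemma \ref{l:corr} and \eqref{e:Floc}, the restrictions of this extension are
\[
\big(\phi'^*\T a-j_*\partial P_a,\ P_a(-h')+\xi'\Lambda\big)=(\phi^*a,\T\tilde a).
\]

Replacing each $\beta_v$ by $\T\beta_v$ is a bijection $\Gamma\mapsto\Gamma'$ from the graphs for $X$ to those for $X'$. For $a\in H^2(X)$, the two extensions give
\[
(\T a.\beta_{\Gamma'})=\sum_u(\phi^*a.\beta_u)+\sum_v(\T\tilde a.\T\beta_v)=(a.\beta_\Gamma).
\]
Thus $\beta_{\Gamma'}=\T\beta_\Gamma$. Summing \eqref{e:deg} over $\beta+\Z\ell$, for $X$ and for $X'$, now gives \eqref{e:pairdeg}.

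Since $-E$ is ample relative to $Y\to\bar X$, some $k\omega-E$ is ample on $Y$. Its degree on $\sum_u\beta_u$ is at most $k(\omega.\beta)$. So there are finitely many possibilities for $\sum_u\beta_u$, and $\sum_em_e$ is bounded. This bounds the size of $\Gamma$ and each $(\xi.\beta_v)$. The image of $\beta_v$ in $S$ is effective of degree at most $(\omega.\beta)$. Hence the sum is finite.

If $(\omega.\beta)=0$, the same bound forces all $\beta_u=0$, so there are no edges. If some $\beta_v$ is extremal, then $v$ has no edges, so it is the only vertex and $\beta$ is extremal.
\end{proof}

\subsection{From descendents to relative conditions}
We use the following genus zero invariant of $P^1$ in degree $m$, with full contact at $\infty$ \cite[\S1]{OP}:
\begin{equation}\label{e:P1}
\langle\tau_{m-1}(\mathrm{pt})\mid m\rangle^{(P^1,\infty)}_{0,m}=1/m!\,.
\end{equation}

\begin{proposition}\label{p:rel}
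Assume the hypothesis of Theorem \ref{t:C} for non-extremal classes. Then $[A\mid\mu]_{g,\beta}\in R$ for every list $A$ of classes in $p^*H(Z)$, every $\mu$, every $g\le g_0$ and every non-extremal $\beta$.
\end{proposition}

\begin{proof}
Take $X=\tE$, so that $Y$ is the $P^1$ bundle of \S\ref{s:local}, glued along $E_0$. We use induction on the \emph{weight} $(\omega.\beta)+g+|A|$. Fix $A,g,\beta$, with $d_2=(\xi.\beta)\ge0$. Up to nonzero factors, the series in question are the coefficients of the $K$-valued polynomial
\[
\Phi(z)=\sum_{\rho\ge0}\frac1{\rho!}\sum_{m_1+\dots+m_\rho=d_2}
[A\mid(z_{m_1},m_1),\dots,(z_{m_\rho},m_\rho)]_{g,\beta}
\]
in $z=(z_1,\dots,z_{d_2})\in H(E)^{d_2}$. We must show that $\Phi\equiv0$ modulo $R$.

Let $y\in H(E)^{d_2}$ be a formal variable and $\mathbf y=\sum_k\tau_{k-1}\iota_*y_k$. Apply \eqref{e:pairdeg} to $A$ together with $l$ copies of $\mathbf y$. These copies vanish on $Z$, so their legs lie on $Y$. Pairing with $p^*H^2(Z)$, and with $\xi$ by means of \eqref{e:sections}, shows that
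\[
\beta_\Gamma=\sum_v\beta_v+\sum_u\iota_*\pi_*\beta_u .
\]
The class $\omega$ is ample on $E$ and positive on each $\beta_v$. So no vertex $v$ exceeds the given $\omega$-degree, genus or number of insertions. By induction, a graph contributes an element of $R$ unless some $v$ has full weight.

In that case $v$ is the only vertex on $\tE$, it carries all of $A$, and we may take $\beta_v=\beta$. The graph is a tree. Each $u$ has genus zero, a single edge of some order $m$, and class $m\bar\gamma$, where $\bar\gamma$ is the fibre of $\pi$. Define $z_m(y)\in H(E)[[y]]$ by
\[
(z_m(y).\varepsilon)^E=m\sum_{l\ge0}\frac1{l!}\langle\mathbf y^l\mid(\varepsilon,m)\rangle^{(Y,E_0)}_{0,m\bar\gamma}.
\]
Summing over these star-shaped graphs gives
\begin{equation}\label{e:change}
\Phi(z(y))\equiv\sum_{l\ge0}\frac1{l!}[A,\mathbf y^l]_{g,\beta}\equiv0\pmod{R[[y]]},
\end{equation}
where the second congruence is the hypothesis.

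Consider the Jacobian of $y\mapsto z(y)$ at $y=0$. The relative maps of class $m\bar\gamma$ with one marked point and one contact point lie in fibres of $\pi$. Their moduli space $M_m$ has virtual dimension $m$ over $E$. By the projection formula, $\partial z_m/\partial y_k$ is multiplication by the push-forward to $E$ of
\[
m\,\psi_1^{k-1}e_1^*[E_\infty]\cap[M_m]^{vir},
\]
a class of degree $k-m$. It is zero for $k<m$. For $k=m$ it is computed on one fibre, and equals $m/m!$ by \eqref{e:P1}. The Jacobian is therefore triangular and invertible.

By the formal inverse function theorem, \eqref{e:change} says that the Taylor expansion of $\Phi$ at $z(0)$ vanishes modulo $R$. Since $\Phi$ is a polynomial, $\Phi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
For non-extremal $\beta$, every term of \eqref{e:pairdeg} lies in $R$ by Proposition \ref{p:rel}. For $\beta=0$, apply Proposition \ref{p:deg} to $X$ and to $\tE$. It shows that $[\alpha]_{g,0}$ and $[\tilde\alpha]_{g,0}$ each differ from $[\tilde\alpha\mid\emptyset]_{g,0}$ by an element of $\C\subset R$. So one is invariant if and only if the other is.
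\end{proof}

\section{Reconstruction on the local model}\label{s:4}

Let $X=\tE$, $g=0$ and $\omega=\xi+D$. Let $I=\iota_*H(E)=\xi H(\tE)$ be the ideal of classes vanishing on $Z$. A series is \emph{special} if each of its insertions $\tau_ka$ has $k=0$ or $a\in I$. The following statement collects the reductions of \cite[\S4]{LLW1}.

\begin{theorem}\label{t:D}
The following are equivalent.
\begin{enumerate}
\item[(a)] All non-extremal special series are invariant.
\item[(b)] The big quantum product is invariant, that is, all primary series with at least three points are invariant.
\item[(c)] All non-extremal series $[\tau_ka,\bar t_1,\dots,\bar t_n]_\beta$ with $a\in I$ and $\bar t_i\in H(S)$ are invariant.
\end{enumerate}
\end{theorem}

Steps 1, 2 and 4 below condense arguments of \cite{LLW1,LP}. Step 3 replaces their explicit computation on the toric fibre.

\begin{proof}
An extremal series with an insertion from $I$ has only a degree zero term, and is invariant by Proposition \ref{p:defect}. Together with Theorem \ref{t:B}, this shows that every extremal factor occurring below lies in $R$. Theorem \ref{t:B} also shows that (a) implies (b), and (c) is a special case of (a).

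Suppose that (a) fails. Choose a non-extremal $\beta$ at which it fails, with $((D.\beta),(\xi.\beta))$ lexicographically least. This is possible because $(D.\beta)\ge0$ and $(\omega.\beta)>0$. Let $\Delta(\cdots)$ be the image of $[\cdots]_\beta$ in $K/R$, extended multilinearly over $R$. In a splitting of $\beta$, products of two non-extremal special series lie in $R$.

By Corollary \ref{c:iso}, special pairs obey the divisor equation, with $\delta_L=(L.\beta)+(L.\ell)\delta$ in the role of the degree of a divisor $L$. They also obey the topological recursion relation
\begin{equation}\label{e:trr}
[\tau_{k+1}a,b,c,C]_\beta=\sum[\tau_ka,C_1,T_\kappa]_{\beta_1}[T^\kappa,b,c,C_2]_{\beta_2}.
\end{equation}

\emph{Step 1: some primary $\Delta$ is nonzero.} Take $a\in I$ and $b=c=\omega$ in \eqref{e:trr}. With the divisor equation, this expresses $(\omega.\beta)^2[\tau_{k+1}a,C]_\beta$ through special series of smaller total descendent degree. The claim follows by induction. Adding insertions $\omega$ shows that (b) fails. It remains to assume (c) and to show that all primary $\Delta$ vanish.

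\emph{Step 2: $\Delta(\tau_ka,b_1,\dots,b_n)=0$ for $a\in I$ and $b_i\in H(\tE)$.} We use induction on $n$. Take $c=L\in\{h,\xi\}$ and $|C|=n-1$ in \eqref{e:trr}. A term with $\beta_1$ extremal has $C_1\ne\emptyset$ and is a multiple of $\delta_L[a\prod C_1,b,C_2]_\beta$, so it lies in $R$ by induction. So do the terms with $\beta_2$ extremal and $C_2\ne\emptyset$. Hence
\[
\Delta(\tau_ka,L*b,C)=\delta_L\Delta(\tau_{k+1}a,b,C)+\Delta(\tau_k(La),b,C).
\]
The classes $\bar th^i\xi^j$ with $i\le r$ span $H(\tE)$, and they arise from $\bar t\in H(S)$ by repeated application of $h*$ and $\xi*$. So the claim reduces to (c).

If $(\xi.\beta)\ne0$, we are done by the divisor axiom. Assume then that $(\xi.\beta)=0$, so that $(D.\beta)>0$.

\emph{Step 3: $\Delta(b,C)=0$ for $b\in H(\tE)$ and $C$ a list from $H(S)$.} Let $\gamma$ be the line class in a fibre of $p$. Apply \eqref{e:trr} to $[\tau_1a,D,D,C]_{\beta+\gamma}$ with $a\in I$, which lies in $R$ by (c). If $\beta_1$ is extremal or $(D.\beta_2)=0$, the corresponding factor can only be a cup product, and the term lies in $R$ by (c). In all other terms both classes precede $\beta$, except when $(\beta_1,\beta_2)=(\gamma,\beta)$. There $C_1=\emptyset$, because an insertion from $S$ kills primary invariants of nonzero classes contracted by $\bar p$. Thus
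\[
(D.\beta)^2\,\Delta(\theta(a),C)=0,\qquad
\theta(a):=\sum_\kappa[a,T_\kappa]_\gamma\,T^\kappa\in H(\tE)\otimes R .
\]
The class $\gamma+d\ell$ is effective only for $d\ge0$, and two distinct points in a fibre of $p$ lie on one line. So for $b\in p^*H(Z)$ the first component of $\theta(\xi^{r+1}b)$ is $b+O(q)$. The map $b\mapsto\theta(\xi^{r+1}b)|_Z$ therefore has nonzero determinant in the field $R$. Hence $\theta(I)$ and $I$ span $H(\tE)\otimes R$, and Step 2 handles $I$.

\emph{Step 4: all primary $\Delta$ vanish.} Series with at most one point are covered by Step 3 and the divisor axiom. By induction on the number of points, \eqref{e:wdvv} with $c=D$ becomes
\[
(D.\beta)\,\Delta(h*a,b,C)=(D.\beta)\,\Delta(a,h*b,C)+\delta_h\Delta(Da,b,C)-\delta_h\Delta(a,Db,C).
\]
By Step 2 we may assume that all insertions other than $b$ have the form $\bar th^i$ with $i\le r$. The relation lowers any one of these exponents and leaves the others unchanged. Repeating it, we arrive at Step 3. This contradicts Step 1.
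\end{proof}

\end{document}
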